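\documentclass[twocolumn,superscriptaddress,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Sharp Bounds on the Quantum Fluctuations in Noether's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Off the classical path the Euler-Lagrange term in Noether's theorem survives, and its path integral average defines an energy fluctuation, $\Delta E$. This was recently evaluated for the harmonic oscillator. Here we treat anharmonic systems non-perturbatively and prove that the oscillator is extremal. For a potential in $d$ dimensions whose Hessian is at least $m\omega^2$, the fluctuation about the mean path over an imaginary time $T$ obeys $\Delta E\ge(d\hbar\omega/2)\coth\omega T$. This holds at every instant and for all endpoints, with equality only for the oscillator. In particular, $\Delta E\,T\ge d\hbar/2$ for all convex potentials and all $T$. For even potentials and paths pinned at the center, the excess over the oscillator value increases with $T$, which gives $E_0\le\Delta E\le E_0+d\hbar\omega/(e^{2\omega T}-1)$, where $E_0$ is the exact zero point energy. We obtain corresponding bounds for interacting lattice fields, where they show that a $\phi^4$ interaction cannot strengthen the Casimir force at fixed bare mass.
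\end{abstract}

\maketitle

\section{Introduction}

Noether's theorem \cite{noether} yields a conserved current once the Euler-Lagrange equation is imposed. The paths that enter a path integral \cite{path} do not satisfy this equation, and Crosse has proposed reading the leftover term, $F$, as a quantum fluctuation of the current \cite{crosse}. For a quadratic Lagrangian with time translation symmetry, $F$ is minus the Hamiltonian of the deviation from the classical path. For an oscillator observed over a time $\Delta t$, the finite part of the averaged fluctuation is
\begin{equation}
\Delta E=-\frac{i\hbar\omega}{2}\cot(\omega\Delta t).
\label{crosse}
\end{equation}
This has magnitude $\hbar/2\Delta t$ at short times, and it tends to $\hbar\omega/2$ when $\Delta t$ is sent to infinity below the real axis. The calculation has since been extended to a free scalar field \cite{crosse2}. Both treatments rely on the action being quadratic, and the uncertainty relation appears only as a limit.

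The imaginary time path integral has been studied more widely. It has a Noether theorem and a conserved energy \cite{TZ,CT}. For convex potentials its kernel is log-concave \cite{BL}, and its paths obey contraction and concentration estimates with the constants of the oscillator \cite{CvR}. Estimates in the opposite direction, which require an upper bound on $\nabla^2V$, go back to Li and Yau \cite{LY}.

Here, we set $\Delta t=-iT$ and turn Eq.~\eqref{crosse} into sharp inequalities for anharmonic systems. The first, Eq.~\eqref{main1}, states that the oscillator has the smallest fluctuation among all potentials that are at least as convex. At the two ends of the path this follows from Ref.~\cite{BL}. At intermediate times we need Royen's Gaussian correlation theorem \cite{royen}. The second, Eq.~\eqref{main2}, states that among the even potentials in this class the oscillator has the largest energy variance. It controls the whole crossover from the uncertainty relation to the zero point energy. To our knowledge both inequalities are new, as are their lattice versions, Eqs.~\eqref{lat1} and \eqref{lat2}.

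\section{Noether's Theorem for an Arbitrary Potential}

We set $\hbar=m=1$ and take $L=\dot x^2/2-V(x)$ with $x\in\mathbb R^d$. Throughout, $V$ is smooth and bounded below, and $V$ and each of its derivatives grow at most polynomially. Double primes denote Hessians.

A time translation has $\delta x=\dot x$. Along any smooth path the Euler-Lagrange term of Ref.~\cite{crosse} is then
\begin{equation}
\frac{dF}{dt}=\left[\frac{\partial L}{\partial x}-\frac{d}{dt}\frac{\partial L}{\partial\dot x}\right]\cdot\dot x=-\frac{d}{dt}H(x,\dot x).
\end{equation}
Measuring it from its value along a reference path $\bar x$ gives
\begin{equation}
-F=H(x,\dot x)-H(\bar x,\dot{\bar x}).
\label{F}
\end{equation}
Put $y=x-\bar x$. For the oscillator, with $\bar x$ the classical path, Eq.~\eqref{F} is $H(y,\dot y)$ plus terms linear in $y$ that average to zero. For a general potential we take $\bar x$ to be the mean path, so that the linear terms still average to zero. The mean path is also a classical path when $V$ is quadratic, and when $V$ is even and both endpoints are at the origin. We will see in Sec.~\ref{sec:cl} that the distinction matters in other cases. We average $-F$, since this is the sign that reproduces Eq.~\eqref{crosse}.

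From now on $t\in[0,T]$ is imaginary time, so that $H=-\dot x^2/2+V$. The kernel of $e^{-T\hat H}$, with $\hat H=-\nabla^2/2+V$, is given by the Feynman-Kac formula \cite{simon}
\begin{gather}
K_T(x_0,x_1)=\frac{e^{-|x_1-x_0|^2/2T}}{(2\pi T)^{d/2}}\;\mathbb E\,e^{-\Phi},\label{FK}\\
\Phi=T\!\int_0^1\!d\sigma\,V\big(x_0+\sigma(x_1-x_0)+\sqrt T\,\xi(\sigma)\big),\nonumber
\end{gather}
where $\xi$ is a standard Brownian bridge on $[0,1]$. Angle brackets denote the normalized average over paths from $x_0$ to $x_1$ with weight $e^{-\Phi}$, and $\bar x(t)=\langle x(t)\rangle$. We also write
\begin{equation}
\langle X;Y\rangle=\langle X\cdot Y\rangle-\langle X\rangle\cdot\langle Y\rangle .
\end{equation}

\section{Quantum Energy Fluctuations}

\subsection{General Expression}

The energy of the pinned system is $E=-\partial_T\ln K_T(x_0,x_1)$. We define the fluctuation and its time average by
\begin{equation}
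\Delta E(t)=E-H(\bar x,\dot{\bar x}),\quad \Delta E_T=\frac1T\int_0^T\!dt\,\Delta E(t).
\label{def}
\end{equation}
In the next subsection we show that $\Delta E_T$ is exactly the finite part of the average of Eq.~\eqref{F}.

By the Markov property, $x(t)$ has the density $\rho=e^{-f-g}/K_T$, where
\begin{equation}
f=-\ln K_t(x_0,x),\qquad g=-\ln K_{T-t}(x,x_1).
\end{equation}
Differentiating Eq.~\eqref{FK} expresses each derivative of $f$ or $g$ as a polynomial in conditional averages, given $x(t)=x$, of functionals that are polynomially bounded in $\max_\tau|x(\tau)|$. This maximum has finite moments of all orders because $e^{-\Phi}$ is bounded. By Jensen's inequality the derivatives of $f$ and $g$ therefore have finite moments of all orders under $\rho$, locally uniformly in $t\in(0,T)$. For the derivatives of $f$ the uniformity extends up to $t=T$. This justifies the differentiations and integrations by parts below.

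The heat equation gives
\begin{equation}
w\equiv\partial_tf=\tfrac12\nabla^2f-\tfrac12|\nabla f|^2+V.
\label{HJ}
\end{equation}
If $G$ is a polynomial in $x$ and the derivatives of $f$, integration by parts gives
\begin{equation}
\frac{d\langle G\rangle}{dt}=\langle\mathcal DG\rangle,\qquad\mathcal D=\partial_t-\tfrac12\nabla^2+\nabla f\cdot\nabla .
\label{D}
\end{equation}
Differentiating Eq.~\eqref{HJ}, one finds $\mathcal D\nabla f=\nabla V$ and $\mathcal Dw=0$. The latter is the imaginary time form of energy conservation \cite{TZ}. Since $\langle\nabla f+\nabla g\rangle=0$, we obtain
\begin{equation}
\dot{\bar x}=\langle\nabla f\rangle=-\langle\nabla g\rangle,\qquad\ddot{\bar x}=\langle\nabla V\rangle .
\label{ehr}
\end{equation}
In particular, $\bar x$ is twice continuously differentiable on $[0,T]$.

The composition law for $K$ gives $E=\langle w\rangle$. Using $\langle\nabla^2f\rangle=\langle\nabla f\cdot(\nabla f+\nabla g)\rangle$, this becomes $E=\langle\nabla f\cdot\nabla g\rangle/2+\langle V\rangle$. Hence
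\begin{equation}
\Delta E(t)=\tfrac12\langle\nabla f;\nabla g\rangle+\langle V\rangle-V(\bar x).
\label{gen}
\end{equation}

\subsection{Time Averaged Energy Fluctuations}

Let $\ell(t)$ be the straight path from $x_0$ to $x_1$. As in Ref.~\cite{crosse}, we keep $N-1$ Fourier modes,
\begin{equation}
x=\ell+\sum_{j=1}^{N-1}z_j\sqrt{2/T}\,\sin k_jt,\qquad k_j=j\pi/T,
\end{equation}
with weight $\exp(-\sum_jk_j^2|z_j|^2/2-\int dt\,V)$. We integrate $z_j-\langle z_j\rangle_N$ by parts against this weight and sum over $j$. The result is $\int dt\,\langle\dot y^2+y\cdot\nabla V\rangle_N=(N-1)d$, where $y$ is measured from the mean path of the truncated measure. Thus
\begin{gather}
\frac1T\int_0^T\!dt\,\langle-F\rangle_N=-\frac{Nd}{2T}+\frac{d}{2T}+W_N,\\
W_N=\frac1T\int_0^T\!dt\,\big\langle V(x)-V(\bar x)+\tfrac12\,y\cdot\nabla V(x)\big\rangle_N.\nonumber
\end{gather}
The first term does not depend on $V$ and is the divergence discarded in Ref.~\cite{crosse}. The Fourier series of the Brownian bridge converges in every $L^p$ and the weight is bounded. Hence $W_N$ tends to the same expression, $W$, evaluated in the full measure.

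On the other hand, differentiating Eq.~\eqref{FK} gives
\begin{multline}
E=\frac d{2T}-\frac{|x_1-x_0|^2}{2T^2}\\
+\frac1T\int_0^T\!dt\,\big\langle V+\tfrac12(x-\ell)\cdot\nabla V\big\rangle,
\end{multline}
which is a form of the virial estimator \cite{HBB}. By Eq.~\eqref{ehr},
\begin{equation}
\int_0^T\!dt\,(\bar x-\ell)\cdot\langle\nabla V\rangle=\frac{|x_1-x_0|^2}{T}-\int_0^T\!dt\,\dot{\bar x}^2 .
\end{equation}
Substituting these two relations in Eq.~\eqref{def}, we find
\begin{equation}
\Delta E_T=\frac{d}{2T}+W.
\label{avg}
\end{equation}
So $\Delta E_T$ is the finite part of the averaged Noether term. As $T\to0$ at fixed endpoints, $y\to0$ in every $L^p$ and $W\to0$. The short time law $\Delta E_T\approx d/2T$ therefore holds for every potential in our class.

\section{The Energy-Time Uncertainty Relation}

We now assume that
\begin{equation}
V''(x)\ge\omega^2\ \text{ for all }x,\qquad\omega^2T^2>-\pi^2.
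\label{hyp}
\end{equation}
Thus $U=V-\omega^2|x|^2/2$ is convex. The constant $\omega^2$ may be negative, which admits double wells over a finite range of $T$. Let $s(t)=\sinh(\omega t)/\omega$, understood by continuation when $\omega^2\le0$, and for $0<t<T$ put
\begin{equation}
a=\frac{\dot s(t)}{s(t)},\qquad b=\frac{\dot s(T-t)}{s(T-t)},\qquad\kappa=\omega\coth\omega T.
\end{equation}
The function $\dot s/s$ has derivative $-1/s^2$, so $a>\kappa$ and $b>\kappa$. The addition formulas give
\begin{equation}
a+b=\frac{s(T)}{s(t)s(T-t)}>0,\quad ab+\omega^2=\kappa(a+b).
\label{add}
\end{equation}

\subsection{Convexity and Correlation Inequalities}

We use two results of Brascamp and Lieb \cite{BL}. The first is that
\begin{equation}
u=f-\tfrac12a|x|^2\quad\text{and}\quad v=g-\tfrac12b|x|^2
\label{uv}
\end{equation}
are convex in $x$. To recall why, write
\begin{equation}
K_t(x_0,x)=K^{\rm osc}_t(x_0,x)\;\mathbb E\,e^{-\int_0^td\tau\,U(x_{\rm osc}+\eta)} .
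\label{shift}
\end{equation}
Here $K^{\rm osc}$, $x_{\rm osc}$ and $\eta$ are the kernel, the classical path and the centered Gaussian fluctuation of the oscillator. The Hessian of $-\ln K_t^{\rm osc}$ is $a$, and $x_{\rm osc}$ is affine in $x$. The average is log-concave in $x$ by Pr\'ekopa's theorem \cite{prekopa}, applied to Riemann sums. The second result is that a density with $(-\ln\rho)''\ge k>0$ satisfies
\begin{equation}
k\,\langle h;h\rangle\le\langle|\nabla h|^2\rangle .
\label{poinc}
\end{equation}
In our case $k=a+b$.

We also need the following fact. If $u$ and $v$ are smooth and convex, $\rho\propto e^{-u-v-k|x|^2/2}$ with $k>0$, and $\nabla u,\nabla v\in L^2(\rho)$, then
\begin{equation}
\langle\nabla u;\nabla v\rangle\ge0.
\label{corr}
\end{equation}
To prove it, rescale so that $k=1$ and let $\gamma$ be the standard Gaussian measure. Let $X$ and $X'$ be independent with law $\gamma$, and let $\alpha$ and $\beta$ be bounded, even, log-concave functions. Royen's theorem \cite{royen,LM} states that
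\begin{equation}
r\mapsto\mathbb E\,\alpha(X)\,\beta\big(rX+\sqrt{1-r^2}\,X'\big)
\end{equation}
is non-decreasing on $[0,1]$ (see Sec.~3.3 of Ref.~\cite{milman} for this formulation). If $\alpha$ and $\beta$ are smooth and compactly supported, the derivative at $r=1$ is $\int d\gamma\,\nabla\alpha\cdot\nabla\beta$. This integral is therefore non-negative, as Pitt first showed for $d=2$ \cite{pitt}.

Suppose first that $u$ and $v$ are even. Take $\alpha=e^{-u}\theta(x/n)$ and $\beta=e^{-v}\theta(x/n)$, where $\theta$ is a smooth, even, log-concave bump with $\theta(0)=1$. Letting $n\to\infty$, dominated convergence gives
\begin{equation}
\int d\gamma\,e^{-u-v}\,\nabla u\cdot\nabla v\ge0.
\label{even}
\end{equation}
To remove the symmetry assumption we use duplicate variables \cite{ginibre}. Let $x$ and $x'$ be independent samples of $\rho$, and put $z_\pm=(x\pm x')/\sqrt2$. At fixed $z_+$, the functions $\tilde u=u(x)+u(x')$ and $\tilde v=v(x)+v(x')$ are even and convex in $z_-$. The joint law is proportional to $e^{-\tilde u-\tilde v}d\gamma(z_+)d\gamma(z_-)$, and
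\begin{align}
\langle\nabla u;\nabla v\rangle&=\tfrac12\big\langle[\nabla u(x)-\nabla u(x')]\cdot[\nabla v(x)-\nabla v(x')]\big\rangle\nonumber\\
&=\langle\nabla_{z_-}\tilde u\cdot\nabla_{z_-}\tilde v\rangle .
\end{align}
By Fubini's theorem, Eq.~\eqref{even} applies to the $z_-$ integral for almost every $z_+$. This proves Eq.~\eqref{corr}.

\subsection{The Lower Bound}

Put $p=\langle\nabla u;x\rangle$, $q=\langle\nabla v;x\rangle$ and $J=\langle U\rangle-U(\bar x)$. Inserting Eq.~\eqref{uv} in Eq.~\eqref{gen} gives
\begin{multline}
2\Delta E(t)=(ab+\omega^2)\langle x;x\rangle+bp+aq\\
+\langle\nabla u;\nabla v\rangle+2J.
\end{multline}
An integration by parts gives $\langle\nabla f+\nabla g;x\rangle=d$, that is,
\begin{equation}
(a+b)\langle x;x\rangle+p+q=d.
\label{ibp}
\end{equation}
Eliminating $\langle x;x\rangle$ with the help of Eq.~\eqref{add}, we arrive at
\begin{multline}
2\Delta E(t)-d\kappa=(b-\kappa)p+(a-\kappa)q\\
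+\langle\nabla u;\nabla v\rangle+2J.
\label{key}
\end{multline}

Every term on the right is non-negative. With two independent samples, $2p=\langle[\nabla u(x)-\nabla u(x')]\cdot(x-x')\rangle$, which is non-negative because $u$ is convex. The same applies to $q$. The third term is covered by Eq.~\eqref{corr}, and $J\ge0$ by Jensen's inequality. Since $\rho>0$ everywhere, $J=0$ forces $U$ to be affine. Conversely, if $U$ is affine then so are $u$ and $v$, and all four terms vanish.

Restoring units, we conclude that under Eq.~\eqref{hyp}, in every dimension, for all endpoints and for all $0<t<T$,
\begin{equation}
\boxed{\ \Delta E(t)\ge\frac{d\hbar\omega}{2}\coth\omega T.\ }
\label{main1}
\end{equation}
Equality at a single $t$ holds if and only if $V''=m\omega^2$ everywhere. For $d=1$ the equality case is Eq.~\eqref{crosse} at $T=i\Delta t$. The same bound holds for $\Delta E_T$. Taking $\omega=0$, every convex potential in our class satisfies
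\begin{equation}
\Delta E(t)\,T\ge\frac{d\hbar}{2}
\label{unc}
\end{equation}
for all $T$. By Eq.~\eqref{avg}, the constant cannot be improved for any of them.

\subsection{The Classical Path as Reference}
\label{sec:cl}

Equation~\eqref{main1} would be false if the fluctuation were measured from the classical energy $\partial_TS_{cl}$. Take $d=1$, $V=x^2/2+\epsilon x^4$ and $x_0=x_1=R$. The bound $E-\partial_TS_{cl}\ge\frac12\coth T$ would make
\begin{equation}
\Lambda=\ln K_T+S_{cl}+\tfrac12\ln\sinh T
\end{equation}
non-increasing in $T$. At $\epsilon=0$ this function is constant, so its right derivative in $\epsilon$ would be non-increasing too. That derivative is $-\int dt\,(6x_{cl}^2C+3C^2)$, where $C=\sinh t\,\sinh(T-t)/\sinh T$ and $x_{cl}=R\cosh(t-T/2)/\cosh(T/2)$. As $R$ is arbitrary,
\begin{equation*}
\int_0^T\!dt\,\frac{x_{cl}^2C}{R^2}=\frac{T(2\cosh T-1)+\sinh T(\cosh T-2)}{4\sinh T\,(1+\cosh T)}
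\end{equation*}
would have to be non-decreasing. But at large $T$ it equals $\frac14+(T-\frac32)e^{-T}+\mathcal O(Te^{-2T})$, which exceeds its own limit.

\section{The Approach to the Zero Point Energy}

In this section $V$ is even and satisfies Eq.~\eqref{hyp}, and $x_0=x_1=0$. We normalize $V(0)=0$. Then $\bar x=0$ is the classical path and $\Delta E(t)=\Delta E_T=E$. The quantity $-\partial_T\Delta E_T=\partial_T^2\ln K_T(0,0)$ is the variance of $\hat H$ in the normalized state proportional to $e^{-T\hat H/2}|x=0\rangle$.

\subsection{The Energy Variance}

We follow the gradient of the local energy $w$ along the path, in the manner of Bakry and \'Emery \cite{BE}. Let $I(t)=\langle|\nabla w|^2\rangle$. From $\mathcal Dw=0$ one finds $\mathcal D(w^2)=-|\nabla w|^2$ and $\mathcal D\nabla w=-f''\nabla w$. Equation~\eqref{D} then gives
\begin{gather}
\frac{d}{dt}\langle w;w\rangle=-I,\label{var}\\
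\dot I=-2\langle\nabla w\cdot f''\nabla w\rangle-\big\langle\mathrm{tr}\,(w'')^2\big\rangle.\label{Idot}
\end{gather}
We know that $f''\ge a$. Each $\partial_iw$ is odd and $\rho$ is even, so $\langle\partial_iw\rangle=0$, and Eq.~\eqref{poinc} gives $\langle\mathrm{tr}\,(w'')^2\rangle\ge(a+b)I$. This use of parity is borrowed from the proof of the Gaussian (B)-theorem \cite{CFM}. It follows that $\dot I\le-(3a+b)I$, or equivalently
\begin{equation}
\frac{d}{dt}\left[\frac{s(t)^3}{s(T-t)}\,I(t)\right]\le0.
\label{mono}
\end{equation}

The behavior at $t=0$ is fixed by the free kernel. Applying Eq.~\eqref{FK} to $K_t(0,x)$ gives
\begin{equation}
\nabla w=-\frac{x}{t^2}+\langle\partial_t\nabla\Phi\rangle_x-\mathrm{Cov}_x(\partial_t\Phi,\nabla\Phi),
\label{small}
\end{equation}
where the subscript denotes conditioning on $x(t)=x$. Here
\begin{align}
\nabla\Phi&=t\int_0^1\!d\sigma\,\sigma\nabla V,\nonumber\\
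\partial_t\Phi&=\int_0^1\!d\sigma\,\big(V+\tfrac12\sqrt t\,\xi\cdot\nabla V\big),\\
\partial_t\nabla\Phi&=\int_0^1\!d\sigma\,\sigma\big(\nabla V+\tfrac12\sqrt t\,V''\xi\big).\nonumber
\end{align}
Since $\sqrt t\,\xi(\sigma)=x(\sigma t)-\sigma x(t)$, all three are bounded by a polynomial in $\max_\tau|x(\tau)|$ that does not depend on $t$. The last two terms of Eq.~\eqref{small} therefore stay bounded in $L^2(\rho)$ as $t\to0$. Equation~\eqref{ibp} gives $\langle|x|^2\rangle\le d/(a+b)$, and $t(a+b)\to1$. Hence $\limsup_{t\to0}t^3I\le d$, and Eq.~\eqref{mono} yields
\begin{equation}
I(t)\le\frac{d\,s(T-t)}{s(T)\,s(t)^3}.
\label{Ibound}
\end{equation}

We now integrate Eq.~\eqref{var} from $T/2$ to $T$. As $t\to T$ the path returns to the origin, so $\langle w;w\rangle\to0$ by the uniform moment bounds. At $t=T/2$ we have $f=g$, and the composition law gives $\langle w^2\rangle=\partial_T^2K_T/K_T$. Thus $\langle w;w\rangle=\partial_T^2\ln K_T$ at the midpoint. The ratio $r=s(T-t)/s(t)$ runs from $1$ to $0$ and satisfies $\dot r=-s(T)/s(t)^2$, so the right side of Eq.~\eqref{Ibound} is $-d\,r\dot r/s(T)^2$. Its integral is $d/2s(T)^2$. Restoring units, we obtain
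\begin{equation}
\boxed{\ 0\le-\frac{\partial\Delta E_T}{\partial T}\le\frac{d\hbar\omega^2}{2\sinh^2\omega T}.\ }
\label{main2}
\end{equation}

The oscillator attains the upper bound, and no other potential does. Indeed, equality at one $T$ makes the bracket in Eq.~\eqref{mono} constant on $(0,T)$. This forces $\nabla w\cdot(f''-a)\nabla w=0$ for all $x$ and all $t<T$. At fixed $x$ and $t\to0$, Eq.~\eqref{FK} gives $t^2\nabla w\to-x$ and $(f''-a)/t\to\int_0^1d\sigma\,\sigma^2U''(\sigma x)$. Hence $x\cdot U''(x)x=0$ everywhere. So $U$ is affine on each line through the origin and, being even, vanishes.

\subsection{The Long Time Limit}

Let $\omega^2\ge0$, and let $E_0$ be the bottom of the spectrum of $\hat H$. For $T>2$, $K_T(0,0)$ is the expectation of $e^{-(T-2)\hat H}$ in the strictly positive function $K_1(0,\cdot)$. Hence $E$ decreases to the bottom of the spectral measure of this function. That bottom is $E_0$, because $e^{-T\hat H}$ has a positive kernel and every bounded function of compact support is dominated by a multiple of $K_1(0,\cdot)$.

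Equation~\eqref{main2} says that $\Delta E_T-(d\hbar\omega/2)\coth\omega T$ is non-decreasing. It starts from $0$ by Eq.~\eqref{avg}, and it tends to $E_0-d\hbar\omega/2$. Thus, for all $T$,
\begin{equation}
E_0\le\Delta E_T\le E_0+\frac{d\hbar\omega}{e^{2\omega T}-1}.
\end{equation}
Taking $\omega=0$ and using Eq.~\eqref{unc}, we find that for any even convex potential in our class
\begin{equation}
\max\left\{E_0,\frac{d\hbar}{2T}\right\}\le\Delta E_T\le E_0+\frac{d\hbar}{2T}.
\label{two}
\end{equation}
The two limiting values therefore determine the fluctuation to within a factor of two at every $T$.

The case $\omega=0$ of Eq.~\eqref{main2} also has a purely probabilistic meaning: $\mathbb E\,e^{-\Phi}$ is log-concave in $T$. Write a symmetric convex body as a countable intersection of slabs $|c_j\cdot x|\le1$. Take $V=\sum_{j\le M}(c_j\cdot x)^{2n}$, and let $n\to\infty$ and then $M\to\infty$. Since $\max_t|c_j\cdot x(t)|=1$ has probability zero, $\mathbb E\,e^{-\Phi}$ tends to the probability that a Brownian loop of duration $T$, based at the center, stays in the body. This probability is therefore log-concave in $T$. The (B)-theorem \cite{CFM}, applied to Brownian paths as in Ref.~\cite{FP}, gives the weaker statement that it is log-concave in $\ln T$.

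\section{Quantum Energy Fluctuations of a Lattice Field}

For a field one would like each mode to contribute with its own frequency. Consider $d$ sites with
\begin{equation}
V=\tfrac12\,x\cdot\Omega^2x+U,\qquad U=\sum_iU_i(x_i).
\end{equation}
Each $U_i$ is convex, and $\Omega^2$ is positive semidefinite with non-positive off-diagonal entries. An example is a bare mass squared minus the lattice Laplacian. We write $\omega_k$ for the eigenvalues of $\Omega$. With $\omega$ replaced by $\Omega$, the quantities $s$, $a$, $b$ and $\kappa$ become commuting symmetric matrices that still satisfy Eq.~\eqref{add}.

\subsection{General Expression}

Put $u=f-x\cdot ax/2$ and $v=g-x\cdot bx/2$, and define $P_{ij}=\langle\partial_iu;x_j\rangle$ and $Q_{ij}=\langle\partial_iv;x_j\rangle$. If $\Sigma$ is the covariance matrix of $x(t)$, integration by parts gives $(a+b)\Sigma+P+Q=1$. The steps leading to Eq.~\eqref{key} then give
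\begin{multline}
2\Delta E(t)-\mathrm{tr}\,\kappa=\mathrm{tr}\,[(b-\kappa)P]+\mathrm{tr}\,[(a-\kappa)Q]\\
+\langle\nabla u;\nabla v\rangle+2J.
\label{keylat}
\end{multline}

The matrix $G(\tau)=s(\tau)s(t)^{-1}$ solves $\ddot G=\Omega^2G$ with $G(0)=0$ and $G(t)=1$. By the maximum principle its entries are non-negative, and so are those of $s(t)^{-1}=\dot G(0)$. It follows that $a-\kappa=\int_t^Td\tau\,s(\tau)^{-2}$ has non-negative entries, and likewise $b-\kappa$.

The time sliced path weight is ferromagnetic, that is, its logarithm is supermodular. This property survives integration over variables and pointwise limits \cite{KR}, so it holds for the law of $x(t)$ and for the joint law of $x(\tau)$ and $x(t)$. For such laws, increasing functions are positively correlated \cite{FKG}, and their conditional averages increase with the conditioning variables \cite{KR}. Differentiating Eq.~\eqref{shift} gives
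\begin{equation}
\nabla u(x)=\text{const}+\int_0^t\!d\tau\,G(\tau)\,\langle\nabla U(x(\tau))\rangle_x .
\end{equation}
Each component of $\nabla u$ is therefore increasing in every $x_j$, and the same is true of $\nabla v$. Hence the entries of $P$ and $Q$ are non-negative, and so is $\langle\nabla u;\nabla v\rangle$. Equation~\eqref{keylat} now gives
\begin{equation}
\Delta E(t)\ge\sum_k\frac{\hbar\omega_k}{2}\coth\omega_kT
\label{lat1}
\end{equation}
for arbitrary boundary fields. As before, equality holds exactly when $U$ is affine.

\subsection{The Casimir Force}

Finally, take $U_i=\lambda x_i^4$ with $\lambda\ge0$, and $x_0=x_1=0$. We apply $\hat H$ to each argument of $K_T(x,x')$ and use the fact that derivatives of odd order vanish at the origin. This gives
\begin{equation}
\partial_T^2\ln K_T=\tfrac12\sum_{ij}M_{ij}^2+\tfrac14\sum_{ij}\partial_i^2\partial_j'^2\ln K_T,
\label{four}
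\end{equation}
where $M_{ij}=\partial_i\partial_j'\ln K_T$ and everything is evaluated at $x=x'=0$.

Replace $\Phi$ by a Riemann sum over the interior points of a grid of step $\epsilon$. Then $x/\epsilon$ and $x'/\epsilon$ act as external fields on the first and last slices of a $\phi^4$ ferromagnet. The mixed derivatives in Eq.~\eqref{four} become positive multiples of its connected two-point and four-point functions in zero field. By the Griffiths inequalities \cite{ginibre}, the two-point function is non-negative and decreases with $\lambda$. By the Lebowitz inequality \cite{lebowitz,SG}, the connected four-point function is non-positive. The derivatives converge as $\epsilon\to0$ by dominated convergence in Eq.~\eqref{FK}.

At $\lambda=0$ one has $M=s(T)^{-1}$. Therefore $\partial_T^2\ln K_T\le\frac12\mathrm{tr}\,s(T)^{-2}$ for every $\lambda\ge0$, and integrating from $T$ to infinity gives
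\begin{equation}
0\le\Delta E_T-E_0\le\sum_k\frac{\hbar\omega_k}{e^{2\omega_kT}-1}.
\label{lat2}
\end{equation}
If $t$ is read as the coordinate normal to two Dirichlet plates a distance $T$ apart, then $\Delta E_T-E_0$ is the force of attraction between them. Its sign is known from reflection positivity \cite{bachas}. The right side is the force for the free field with the same bare mass, so the interaction cannot increase the attraction at any coupling or separation. This makes quantitative the resemblance to the Casimir effect noted in Ref.~\cite{crosse}.

\section{Summary}

We have evaluated the Euler-Lagrange term of Noether's theorem without assuming a quadratic action, and have shown that the oscillator result of Ref.~\cite{crosse} is the equality case of two general inequalities. The oscillator minimizes the fluctuation about the mean path, which makes the energy-time relation an inequality valid for all durations. Among even potentials with paths pinned at the center it maximizes the energy variance, which bounds the approach to the exact zero point energy. For lattice fields the corresponding bounds are the mode sums of the free theory.

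These inequalities concern imaginary time. In real time the fluctuation is complex, and we make no claim about it. The upper bounds are proved only for even potentials with both endpoints at the center, and the field theory bounds are stated at fixed lattice spacing and bare parameters.

\end{document}
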